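\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ct}{\mathsf c_t}
\newcommand{\st}{\mathsf s_t}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[Sharp bounds on dynamical entanglement]{Sharp Bounds on the Dynamical Entanglement of Disordered Oscillator Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider harmonic oscillators with random spring constants on a box in $\Z^d$. The tiles of a partition of the box are prepared in thermal or ground states and are then coupled. For fixed boundary conditions, and with no localization assumption, we determine the disorder average of the largest logarithmic negativity reached across a cut, up to constant factors. It is comparable to the largest trace norm of the off-diagonal block of a function of the Anderson Hamiltonian bounded by one. This gives a necessary and sufficient condition for a dynamical area law. For both fixed and free boundary conditions, sufficiently fast polynomial decay of eigenfunction correlators yields an area law whose constant does not depend on the tiling, and at zero temperature every tiling attains this order. Continuous spectrum forces a volume law.
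\end{abstract}

\maketitle

\section{Introduction}

Bounded entanglement after a quantum quench is one of the standard signatures of localization in many-body systems. It was proved for the disordered XY chain in \cite{ARNSS}. Harmonic lattices allow the same question to be asked in any dimension. Without disorder, a quench in an oscillator chain spreads entanglement over long distances \cite{PHE,UF}.

The equilibrium theory of these systems is well developed. Area laws for deterministic lattices are proved in \cite{CEPD}. For disordered gapless lattices, localization of the effective one-particle Hamiltonian gives zero-velocity Lieb--Robinson bounds \cite{NSS12,ARSS20} and area laws for ground and thermal states \cite{NSS13,BSW}. Some non-gaussian states are treated in \cite{AR18,ARSS24}.

The work closest to ours is that of Abdul-Rahman \cite{AR}, who starts from a product of thermal or ground states on rectangular tiles. Assuming that singular eigenfunction correlators decay exponentially, he bounds the averaged logarithmic negativity across the boundary of a region $\Lambda_0$, uniformly in time and temperature, by
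\begin{equation}\label{eq:old}
C\,(1+\Delta^{s/4})\,|\partial\Lambda_0| .
\end{equation}
Here $\Delta$ is the maximum degree of the dual graph of the tiling, and $s$ is the fractional moment in the localization assumption. He asks whether \eqref{eq:old} is sharp, and in particular whether the entanglement grows with $\Delta$. We know of no later improvement of \eqref{eq:old}.

We show that there is no growth with $\Delta$. Under a weaker localization assumption, the entanglement at zero temperature is of order exactly $|\partial\Lambda_0|$ for every tiling. Our main result does not assume localization at all. It bounds the largest dynamical entanglement, from above and from below, by the same one-particle quantity, in every dimension and at every disorder strength.

As in \cite{NSS13,BSW,AR}, the upper bounds come from commutators with the operator that changes sign on $\Lambda_0$. For the lower bound we write the negativity as a distance between correlation matrices. We then choose times at which a prescribed set of normal modes has turned by a quarter period, and we subtract the outcomes of quenches that differ only inside $\Lambda_0$.

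Section \ref{sec:model} describes the model and states the results. Section \ref{sec:LN} develops the tools for the logarithmic negativity. The upper bounds are proved in Section \ref{sec:upper} and the lower bounds in Section \ref{sec:lower}. The appendix contains the form of band edge localization that we use.

\section{Model and Main Results}\label{sec:model}

\subsection{Model}
Let $(k_x)_{x\in\Z^d}$ be i.i.d.\ random variables with a bounded density $\nu$ supported in $[0,k_{\max}]$. We discard the null event that some $k_x$ vanishes, and we write $k$ for multiplication by $k_x$. For finite $X\subset\Z^d$ let
\[
H_X=\sum_{x\in X}p_x^2+q^Th_Xq\qquad\text{on } L^2(\R^X).
\]
The off-diagonal entry $\langle\delta_x,h_X\delta_y\rangle$ is $-1$ if $|x-y|=1$ and $0$ otherwise, where $|\cdot|$ is the $1$-norm. The diagonal entries are
\[
\langle\delta_x,h_X\delta_x\rangle=k_x+
\begin{cases}
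2d&\text{for \emph{fixed} boundary conditions},\\
|\{y\in X:|x-y|=1\}|&\text{for \emph{free} boundary conditions}.
\end{cases}
\]
Both conventions occur in \cite{AR}: the Hamiltonian displayed there is the free one, and the matrix used in the proof is the fixed one. We treat both, always using the same convention for all sets $X$. In either case
\begin{equation}\label{eq:hbound}
k\le h_X\le\gamma^2,\qquad \gamma^2:=4d+k_{\max}.
\end{equation}
The letters $c,C$ denote positive constants that depend only on $d$, $k_{\max}$ and $\|\nu\|_\infty$.

\subsection{The quench}
Let $\Lambda\subset\Z^d$ be a rectangular box with at least two sites. A \emph{tiling} $\T=\{\Lambda_1,\dots,\Lambda_M\}$ is a partition of $\Lambda$ into sets of arbitrary shape. For $\beta\in(0,\infty]^M$, let $\varrho_{m,\beta_m}$ be the thermal state of $H_{\Lambda_m}$ at inverse temperature $\beta_m$, or its ground state if $\beta_m=\infty$. Put
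\[
\varrho^{\T}_{t,\beta}=e^{-itH_\Lambda}\Big(\bigotimes_{m=1}^M\varrho_{m,\beta_m}\Big)e^{itH_\Lambda}.
\]
We omit $\beta$ when all $\beta_m=\infty$, and we omit $\T$ when it is clear.

Fix any $\Lambda_0\subset\Lambda$. Let $\partial\Lambda_0$ be the set of its sites that have a neighbor in $\Lambda\setminus\Lambda_0$. The logarithmic negativity is $\N(\varrho)=\log\|\varrho^{T_1}\|_1$, where $T_1$ is the partial transpose on $\Lambda_0$. We study
\[
\N_{\max}=\max_{\T}\ \sup_{t\in\R,\ \beta}\ \N(\varrho^\T_{t,\beta}).
\]
The maximum is taken before the disorder average, so the tiling may be adapted to the disorder.

\subsection{Results}
Write $h=h_\Lambda$. Let $\chi$ and $\bar\chi$ be the projections onto $\ell^2(\Lambda_0)$ and $\ell^2(\Lambda\setminus\Lambda_0)$. The one-particle quantity that governs the quench is
\begin{equation}\label{def:Q}
\Q=\sup_{|u|\le1}\|\chi\,u(h)\,\bar\chi\|_1 ,
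\end{equation}
where $\|\cdot\|_1$ is the trace norm and the supremum is over functions $u:\R\to\mathbb C$.

\begin{thm}\label{thm:main}
For fixed boundary conditions, every box $\Lambda$ and every $\Lambda_0\subset\Lambda$,
\begin{equation}\label{eq:main}
c\,\E(\Q)\le\E(\N_{\max})\le C\,\E(\Q).
\end{equation}
The lower bound remains valid if $\N_{\max}$ is restricted to zero temperature and to four deterministic tilings by boxes, which depend only on $\Lambda$ and $\Lambda_0$.
\end{thm}

Thus the quench obeys an area law if and only if $\E(\Q)$ does. The next two theorems hold for both boundary conditions. For $I\subset\R$ we use the eigenfunction correlators
\[
Q(x,y;I)=\sup_{|u|\le1}|\langle\delta_x,u(h)\one_I(h)\delta_y\rangle|,\qquad Q(x,y)=Q(x,y;\R).
\]

\begin{thm}\label{thm:area}
\emph{(a)} For every tiling and every realization of the disorder,
\[
\liminf_{\tau\to\infty}\frac1\tau\int_0^\tau\N(\varrho^\T_t)\,dt\ \ge\ \frac{|\partial\Lambda_0|}{8d\gamma(1+\gamma)^2}.
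\]
\emph{(b)} Let $\theta=1$ for fixed and $\theta=1/6$ for free boundary conditions. Suppose that $\E\,Q(x,y)\le F(|x-y|)$ for all $x,y\in\Lambda$, and that
\[
K_F:=\sum_{z\in\Z^d}(1+|z|)F(|z|)^\theta<\infty .
\]
Then
\[
\E(\N_{\max})\le C(1+K_F)^2\,|\partial\Lambda_0| .
\]
\end{thm}

Let $\Pi_{\rm c}$ be the projection onto the continuous subspace of the Anderson Hamiltonian $h_{\Z^d}$, and let $m_{\rm c}=\E\|\Pi_{\rm c}\delta_0\|^2$. By translation invariance, $m_{\rm c}=0$ exactly when the spectrum is almost surely pure point.

\begin{thm}\label{thm:volume}
Let $\Lambda_0\subset\Z^d$ be finite and let the boxes $\Lambda$ increase to $\Z^d$. For fixed boundary conditions,
\[
\liminf_{\Lambda}\E(\N_{\max})\ge c\,m_{\rm c}\,|\Lambda_0| .
\]
For free boundary conditions and the tiling $\T$ by single sites,
\[
\liminf_{\Lambda}\E\Big(\sup_t\N(\varrho^\T_t)\Big)\ge c\,m_{\rm c}^6\,|\Lambda_0| .
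\]
\end{thm}

We add some comments.

\begin{itemize}\itemsep0.15cm
\item[(i)] The hypothesis of \cite{AR} is that, for some $0<s\le1$ and $\eta>0$,
\[
\E\sup_{|u|\le1}|\langle\delta_x,h^{-1/2}u(h)\delta_y\rangle|^s\le C_0e^{-\eta|x-y|}.
\]
Since $Q\le1$, it implies $\E\,Q(x,y)\le\gamma^sC_0e^{-\eta|x-y|}$. Theorem \ref{thm:area} therefore contains \eqref{eq:old} with the factor $\Delta^{s/4}$ removed. Decay like $|x-y|^{-p}$ already suffices if $p>(d+1)/\theta$.

\item[(ii)] Under that hypothesis, $\E\sup_{t,\beta}\N(\varrho^\T_{t,\beta})$ lies between two multiples of $|\partial\Lambda_0|$ that do not depend on $\T$. This answers the sharpness question of \cite{AR}. It applies in particular to the tiling constructed there for which \eqref{eq:old} is of order $|\partial\Lambda_0|^{1+s/4}$.

\item[(iii)] By Theorem \ref{thm:volume}, a dynamical area law implies pure point spectrum. The preprint \cite{OAI} reports absolutely continuous spectrum for $d\ge3$ and uniformly distributed weak disorder. Granting that result, the quench obeys a volume law in that regime. None of our proofs uses \cite{OAI}.

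\item[(iv)] We do not prove \eqref{eq:main} for free boundary conditions, where the ground state of a tile can be strongly squeezed at a single site with small $k_x$. Nor do we claim that an area law implies exponential decay of $\E\,Q(x,y)$.
\end{itemize}

\section{Logarithmic Negativity}\label{sec:LN}

\subsection{Correlation matrices}
Put
\[
g=h^{1/2},\qquad h_0=\bigoplus_mh_{\Lambda_m},\qquad g_0=h_0^{1/2},\qquad P=\bar\chi-\chi .
\]
Note that $h_0$ also satisfies \eqref{eq:hbound}. An operator on $\ell^2(\Lambda)$ acts on $\ell^2(\Lambda)^{\oplus2}$ by acting on each summand. Let $\ct=\cos(2tg)$, $\st=\sin(2tg)$ and
\[
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
O_t=\ct+\st J,\qquad
E_t=\begin{pmatrix}\ct&g^{-1}\st\\-g\st&\ct\end{pmatrix},
\]
\[
S_*=\diag(g^{-1/2},g^{1/2}),\qquad S_0=\diag(g_0^{-1/2},g_0^{1/2}).
\]
The matrix $O_t$ is orthogonal. The matrix $E_t=S_*O_tS_*^{-1}$ is symplectic and gives the Heisenberg evolution of $(q,p)$.

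We recall two facts from \cite[Section 3 and Theorem 3.1]{AR}, which build on \cite{VW,NSS13}. First, $\varrho_{t,\beta}$ is gaussian with correlation matrix
\[
\Gamma_{t,\beta}=E_t\Big(\bigoplus_m\coth(\beta_mh_{\Lambda_m}^{1/2})\Big)S_0^2E_t^T .
\]
Second, with $\mu_j(\cdot)$ denoting eigenvalues and $\log_+=\max(\log,0)$,
\begin{equation}\label{eq:formula}
\N(\varrho_{t,\beta})=\frac14\sum_j\log_+\mu_j\big(\Gamma_{t,\beta}^{-1}\,PJ^T\Gamma_{t,\beta}^{-1}JP\big).
\end{equation}
At zero temperature the correlation matrix is $\Gamma_t=E_tS_0^2E_t^T$. The trivial tiling $\{\Lambda\}$ gives the ground state of $H_\Lambda$. Its correlation matrix is $\Gamma_*=S_*^2$, and we call its negativity $\N_*$.

\subsection{The negativity as a distance}
For a square matrix $M$ with singular values $s_j(M)$, set
\[
L(M)=\sum_j\log_+s_j(M)=\log\max_{n\ge0}\|\wedge^nM\| .
\]
For $X,Y>0$, set
\[
\dist(X,Y)=\sum_j|\log\mu_j(X^{-1}Y)|=2L(X^{-1/2}Y^{1/2})+2L(Y^{-1/2}X^{1/2}).
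\]
Since $L(M_1M_2)\le L(M_1)+L(M_2)$, the triangle inequality holds. This is the trace norm version of the invariant metric on positive matrices, see \cite{Bhatia}. For $X>0$ on $\ell^2(\Lambda)^{\oplus2}$ define
\[
\D(X)=\dist(X,PXP).
\]

\begin{lem}\label{lem:pure}
Let $M_t=S_0^{-1}E_t^{-1}PE_tS_0$. Then
\[
\N(\varrho_{t,\beta})\le\N(\varrho_t)=\tfrac12L(M_t)=\tfrac18\D(\Gamma_t).
\]
\end{lem}

\begin{proof}
We have $\Gamma_{t,\beta}\ge\Gamma_t$, and the eigenvalues of a product of two positive matrices increase with each factor. So \eqref{eq:formula} gives the inequality.

As $\Gamma_t$ is symmetric and symplectic, $J^T\Gamma_t^{-1}J=\Gamma_t$. At zero temperature the matrix in \eqref{eq:formula} is therefore $\Gamma_t^{-1}P\Gamma_tP$. It is similar to $M_tM_t^T$ and has determinant one, which gives the two equalities.
\end{proof}

\subsection{Tools for upper bounds}

\begin{lem}\label{lem:L}
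\emph{(a)} If $X_1,\dots,X_n$ have rank one, then
\[
L\Big(M+\sum_iX_i\Big)\le L(M)+\sum_i\log(1+\|X_i\|).
\]
In particular, $L(M+X)\le L(M)+\|X\|_1$ for every $X$.

\emph{(b)} If $X,Y>0$, then $L(X^{1/2}Y^{1/2})\le\frac12L(XY)$.
\end{lem}

\begin{proof}
We have $\wedge^n(M+ab^T)=\wedge^nM+\varepsilon_a(\wedge^{n-1}M)\varepsilon_b^T$, where $\varepsilon_a$ is exterior multiplication by $a$ and $\|\varepsilon_a\|\le\|a\|$. Hence $e^{L(M+ab^T)}\le(1+\|a\|\|b\|)e^{L(M)}$. Iteration gives (a), and its last claim follows from the singular value decomposition.

For (b), note that $\|X^{1/2}Y^{1/2}\|^2$ is the spectral radius of $XY$, so it is at most $\|XY\|$. Apply this to all exterior powers.
\end{proof}

\begin{lem}\label{lem:static}
For either boundary condition, $\E\max_\T\N(\varrho_0^\T)\le C|\partial\Lambda_0|$.
\end{lem}

\begin{proof}
Let $h_0'=Ph_0P$. The two diagonal blocks of $M_0$ are transposes of each other, so Lemmas \ref{lem:pure} and \ref{lem:L}(b) give
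\[
\N(\varrho_0)=L\big(h_0^{-1/4}(h_0')^{1/4}\big)\le\frac14\sum_j\log_+\mu_j\big(h_0^{-1/2}h_0'h_0^{-1/2}\big).
\]
Let $\Sigma$ be the set of endpoints of the edges between $\Lambda_0$ and $\Lambda\setminus\Lambda_0$. Then $|\Sigma|\le(2d+1)|\partial\Lambda_0|$. The matrix $h_0'-h_0$ is supported on these edges and has entries $0$ or $2$, so $h_0'\le h_0+4d\,\one_\Sigma$. Using $h_0\ge k$, we obtain
\[
\N(\varrho_0)\le\frac14\log\det\big(1+4d\,\one_\Sigma h_0^{-1}\one_\Sigma\big)\le\frac14\sum_{x\in\Sigma}\log(1+4d/k_x).
\]
The right side does not depend on $\T$, and $\E\log(1+4d/k_x)\le C$.
\end{proof}

\subsection{A tool for lower bounds}
The contraction property behind part (a) below is familiar from filtering theory \cite{Bougerol}.

\begin{lem}\label{lem:D}
Let $X,Y>0$ act on $\ell^2(\Lambda)^{\oplus2}$.

\emph{(a)} $\D(X+Y)\le\D(X)+\D(Y)$.

\emph{(b)} If $\Xi$ is one of the two diagonal blocks of $X^{-1}$, then $\|[P,\Xi]\|_1\le\|\Xi\|\,\D(X)$.
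\end{lem}

\begin{proof}
Write $X'=PXP$ and $Y'=PYP$.

(a) The quotient $\langle v,(X'+Y)v\rangle/\langle v,(X+Y)v\rangle$ lies between $1$ and $\langle v,X'v\rangle/\langle v,Xv\rangle$. By the min-max principle, each ordered eigenvalue of $(X+Y)^{-1}(X'+Y)$ lies between $1$ and the corresponding eigenvalue of $X^{-1}X'$. Thus $\dist(X+Y,X'+Y)\le\D(X)$. In the same way $\dist(X'+Y,X'+Y')\le\D(Y)$. Now use the triangle inequality.

(b) Simultaneous diagonalization gives
\[
X^{-1}=\sum_jv_jv_j^T,\qquad (X')^{-1}=\sum_j\mu_jv_jv_j^T,\qquad \D(X)=\sum_j|\log\mu_j| .
\]
Let $w_j$ be the relevant half of $v_j$. Then $\Xi=\sum_jw_jw_j^T$ and $P\Xi P=\sum_j\mu_jw_jw_j^T$, so $\max(1,\mu_j)\|w_j\|^2\le\|\Xi\|$. Therefore
\[
\|[P,\Xi]\|_1=\|\Xi-P\Xi P\|_1\le\|\Xi\|\sum_j\frac{|1-\mu_j|}{\max(1,\mu_j)}\le\|\Xi\|\,\D(X).\qedhere
\]
\end{proof}

\section{An Area Law}\label{sec:upper}

\subsection{One-particle estimates}
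For $Y=Y^T$ on $\ell^2(\Lambda)$ we have $\|[P,Y]\|_1=4\|\chi Y\bar\chi\|_1$. The operator $\chi h\bar\chi$ has norm at most $2d$ and at least $|\partial\Lambda_0|$ entries equal to $-1$. Comparing its trace norm with its Hilbert--Schmidt norm $\|\cdot\|_2$ gives
\begin{equation}\label{eq:areaQ}
|\partial\Lambda_0|\le2d\,\|\chi h\bar\chi\|_1\le2d\gamma^2\,\Q .
\end{equation}

For any function $F\ge0$,
\begin{equation}\label{eq:count}
\sum_{x\in\Lambda_0,\ y\in\Lambda\setminus\Lambda_0}F(|x-y|)\le|\partial\Lambda_0|\sum_{z\in\Z^d}|z|F(|z|).
\end{equation}
To see this, fix a shortest lattice path from $0$ to $z$. Its translate from $x$ to $y=x+z$ stays in the box $\Lambda$, and it leaves $\Lambda_0$ from a site of $\partial\Lambda_0$. That site and the number of the step determine $x$.

Let $G_x=\langle\delta_x,h^{-1}\delta_x\rangle$, so that $G_x\le1/k_x$. Two applications of the Cauchy--Schwarz inequality to the eigenfunction expansion give
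\begin{equation}\label{eq:sing}
\sup_{|u|\le1}|\langle\delta_x,g^{-1}u(h)\one_I(h)\delta_y\rangle|\le Q(x,y;I)^{1/2}(G_xG_y)^{1/4}.
\end{equation}
If $x'\in\Lambda$ is a neighbor of $x$, then $\langle f,hf\rangle\ge k_xf(x)^2+k_{x'}f(x')^2+(f(x)-f(x'))^2$ for real $f$. Hence $G_x\le(1+k_{\max})/(k_x+k_{x'})$, and so $\E\,G_x\le C$.

Finally, the bottom of the spectrum is localized at every disorder strength. The following standard fact is derived in the appendix.

\begin{lem}\label{lem:edge}
For fixed boundary conditions there are $\lambda_0,\eta>0$, depending only on $d,k_{\max},\|\nu\|_\infty$, such that $\E\,Q(x,y;[0,\lambda_0])\le Ce^{-\eta|x-y|}$ for all $\Lambda$ and all $x,y\in\Lambda$.
\end{lem}

We bound the trace norm by the sum of the moduli of the entries. Then \eqref{eq:sing}, H\"older's inequality, Lemma \ref{lem:edge} and \eqref{eq:count} give, for fixed boundary conditions,
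\begin{equation}\label{eq:low}
\E\sup_{|u|\le1}\|\chi\,g^{-1}u(h)\one_{[0,\lambda_0]}(h)\,\bar\chi\|_1\le C|\partial\Lambda_0| .
\end{equation}
The same holds without the factor $g^{-1}$, because $g/\gamma$ can be absorbed into $u$.

\subsection{Fixed boundary conditions}
We prove the upper bound in Theorem \ref{thm:main}. The tiling enters only through the inequality
\begin{equation}\label{eq:two}
h\le2h_0 .
\end{equation}
Indeed, $2h_0-h$ is $2d+k$ plus an adjacency matrix with signs $\pm1$, and the latter has norm at most $2d$.

By operator monotonicity of the square root, $g_0^{-1}\le\sqrt2\,g^{-1}$, so $\|gg_0^{-1/2}\|^2\le\sqrt2\gamma$. We can therefore write
\[
S_0=\diag(g^{-1},1)R_1,\qquad S_0^{-1}=R_2\diag(1,g^{-1}),\qquad \|R_1\|,\|R_2\|\le C .
\]
Direct multiplication shows that
\[
E_t\diag(g^{-1},1)=\diag(g^{-1},1)O_t,\qquad \diag(1,g^{-1})E_t^{-1}=O_t^T\diag(1,g^{-1}).
\]
With $K=\diag(Pg^{-1},g^{-1}P)$ this gives $M_t=R_2O_t^TKO_tR_1$, and hence
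\[
\|M_t-M_0\|_1\le C\|[K,O_t]\|_1 .
\]
Now $K=Pg^{-1}+\diag(0,[g^{-1},P])$ and
\[
[Pg^{-1},O_t]=[P,g^{-1}O_t]+O_t[g^{-1},P].
\]
Each block of $g^{-1}O_t$ has the form $g^{-1}u(h)$ with $|u|\le1$. Lemmas \ref{lem:pure} and \ref{lem:L}(a) therefore yield the deterministic bound
\begin{equation}\label{eq:det}
\N(\varrho^\T_{t,\beta})\le\N(\varrho^\T_0)+C\sup_{|u|\le1}\|\chi\,g^{-1}u(h)\,\bar\chi\|_1 .
\end{equation}

Split $u$ at the energy $\lambda_0$. The part above $\lambda_0$ contributes at most $\lambda_0^{-1/2}\Q$ to the supremum, and the part below is covered by \eqref{eq:low}. With Lemma \ref{lem:static} and \eqref{eq:areaQ} we conclude that
\[
\E(\N_{\max})\le C\,\E(\Q)+C|\partial\Lambda_0|\le C\,\E(\Q).
\]

Theorem \ref{thm:area}(b) for fixed boundary conditions follows from this, from the bound $\Q\le\sum_{x\in\Lambda_0,\,y\in\Lambda\setminus\Lambda_0}Q(x,y)$, and from \eqref{eq:count}. \qed

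\subsection{Free boundary conditions}
We prove the remaining case of Theorem \ref{thm:area}(b). Here \eqref{eq:two} is not available, and we use $h_0\ge k$ instead.

Let $w_x=\gamma^2/k_x\ge1$, and let $e_{x,1},e_{x,2}$ be the two basis vectors of $\ell^2(\Lambda)^{\oplus2}$ at $x$. We have $\langle\delta_x,g_0^{-1}\delta_x\rangle\le k_x^{-1/2}$. Together with \eqref{eq:sing} this gives
\[
\|S_0^{\pm1}e_{x,i}\|\le Cw_x^{1/4},\qquad
|\langle e_{x,i},E_t^{\pm1}e_{y,j}\rangle|\le C(w_xw_y)^{1/4}Q(x,y)^{1/2},
\]
uniformly in $t$ and $\T$.

Expand $[P,E_t]$ into its entries in the identity $M_t-M_0=S_0^{-1}E_t^{-1}[P,E_t]S_0$. This writes $M_t-M_0$ as a sum of the rank one operators
\[
\pm2\langle e_{z,i},E_te_{y,j}\rangle\,(S_0^{-1}E_t^{-1}e_{z,i})(S_0e_{y,j})^T ,
\]
where $i,j\in\{1,2\}$ and exactly one of $y,z$ lies in $\Lambda_0$. The norm of such an operator is at most
\[
C\sum_{x\in\Lambda}\big(w_xw_yw_z\,Q(x,z)Q(z,y)\big)^{1/2}.
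\]
Apply Lemmas \ref{lem:pure} and \ref{lem:L}(a), together with $\log(1+a)\le3a^{1/3}$ and the subadditivity of $a\mapsto a^{1/3}$. Summing over the same pairs $y,z$, we obtain
\[
\N_{\max}\le\max_\T\N(\varrho_0^\T)+C\sum_{y,z}\sum_{x\in\Lambda}\big(w_xw_yw_z\,Q(x,z)Q(z,y)\big)^{1/6}.
\]

We have $\E(w_xw_yw_z)^{1/4}\le\E\,w_0^{3/4}\le C$. By H\"older's inequality with exponents $\frac32,6,6$, each summand has expectation at most $CF(|x-z|)^{1/6}F(|z-y|)^{1/6}$. The sum over $x$, the bound \eqref{eq:count} and Lemma \ref{lem:static} finish the proof. \qed

\section{Lower Bounds}\label{sec:lower}

\subsection{Every tiling reaches the area}
We prove Theorem \ref{thm:area}(a) by computing the time average of $(\Gamma_t+1)^{-1}$. Put $B=g^{-1/2}g_0g^{-1/2}$ and
\[
Z=(1-B)(1+B)^{-1},\qquad W=(g-1)(g+1)^{-1},\qquad Z_t=O_tZO_t,\qquad\sigma=\diag(1,-1).
\]
Then $\|Z\|,\|W\|<1$. Since $\sigma O_t^T=O_t\sigma$,
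\[
S_*^{-1}\Gamma_tS_*^{-1}=O_t\diag(B^{-1},B)O_t^T=(1-Z_t\sigma)^{-1}(1+Z_t\sigma).
\]
Also $S_*^{-2}=(1+W\sigma)(1-W\sigma)^{-1}$. The sum of these two matrices is
\[
2(1-Z_t\sigma)^{-1}(1-Z_tW)(1-W\sigma)^{-1}.
\]
Inverting, we find
\[
(\Gamma_t+1)^{-1}=\frac12S_*^{-1}(1-W\sigma)\sum_{n\ge0}(Z_tW)^n(1-Z_t\sigma)S_*^{-1},
\]
where the series converges uniformly in $t$.

Now $O_t=\sum_\lambda e^{2t\sqrt\lambda J}\one_{\{\lambda\}}(h)$, and $J$ commutes with $Z$, $W$ and $h$. Any product of the matrices $Z_t$ and $W$ that contains a factor $Z_t$ is thus a finite sum of terms $e^{\omega tJ}A$, with $\omega>0$ and $A$ constant. Its time average vanishes. The average of $(\Gamma_t+1)^{-1}$ is therefore its value at $Z=0$. This value is $(\Gamma_*+1)^{-1}$, whose lower diagonal block is $(1+g)^{-1}$.

Let $\Xi_t$ be the lower diagonal block of $(\Gamma_t+1)^{-1}$. Since $\|\Xi_t\|\le1$ and $\D(1)=0$, Lemmas \ref{lem:pure} and \ref{lem:D} give $\|[P,\Xi_t]\|_1\le8\N(\varrho_t)$. Averaging in time,
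\[
\|[P,(1+g)^{-1}]\|_1\le8\liminf_{\tau\to\infty}\frac1\tau\int_0^\tau\N(\varrho_t)\,dt .
\]
On the other hand, \eqref{eq:areaQ} gives
\[
\frac2d|\partial\Lambda_0|\le\|[P,h]\|_1\le2\gamma\|[P,g]\|_1\le2\gamma(1+\gamma)^2\|[P,(1+g)^{-1}]\|_1 .
\]
The last two displays prove the claim. \qed

\subsection{Quarter periods}

\begin{lem}\label{lem:quarter}
For either boundary condition, the following holds almost surely. Let $\T$ be a tiling and let $\Pi$ be a spectral projection of $h$. Put $r=(g+g_0)^{-1}$, $Y=2grg-g$ and
\[
\Xi^{(1)}=\tfrac12(g-Y+\Pi Y+Y\Pi),\qquad \Xi^{(2)}=g^{-1}\Pi+r-\Pi r-r\Pi .
\]
Then $\|\Xi^{(1)}\|\le\gamma$, and for $i=1,2$,
\[
\|[P,\Xi^{(i)}]\|_1\le8\|\Xi^{(i)}\|\Big(\sup_t\N(\varrho^\T_t)+\N_*\Big).
\]
\end{lem}

\begin{proof}
The distinct eigenvalues of $g$ are almost surely rationally independent; compare the nondegeneracy of $H_\Lambda$ proved in \cite[Appendix B]{ARSS20}. Here is the argument. Adding $a$ to every $k_x$ adds $a$ to the distinct eigenvalues $\lambda_1<\lambda_2<\cdots$ of $h$. For integers $n_j$, not all zero, the function $a\mapsto\sum_jn_j\sqrt{\lambda_j+a}$ is analytic to the right of $-\lambda_{j_0}$, where $j_0$ is the first index with $n_{j_0}\ne0$. It does not vanish identically, because its derivative blows up at $-\lambda_{j_0}$. So the exceptional set of $k$ meets each line of direction $(1,\dots,1)$ in a countable set, and it is null by Fubini's theorem.

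By Kronecker's theorem there are times $t_n$ along which $\ct\to1-\Pi$ and $\st\to\Pi$. Since $E_t\Gamma_*E_t^T=\Gamma_*$ and $(g^{-1}+g_0^{-1})^{-1}=g-grg$,
\[
(\Gamma_t+\Gamma_*)^{-1}=(E_t^{-1})^T\diag(g-grg,\,r)\,E_t^{-1},\qquad
E_t^{-1}=\begin{pmatrix}\ct&-g^{-1}\st\\ g\st&\ct\end{pmatrix}.
\]
The two diagonal blocks of $(\Gamma_t+\Gamma_*)^{-1}$ are
\[
\tfrac12(g-\ct Y\ct+\st Y\st)\qquad\text{and}\qquad g^{-1}\st^2-\st r\st+\ct r\ct .
\]
Along $t_n$ they converge to $\Xi^{(1)}$ and $\Xi^{(2)}$. The first lies between $0$ and $g$, because $(\Gamma_t+\Gamma_*)^{-1}\le\Gamma_*^{-1}$.

By Lemmas \ref{lem:pure} and \ref{lem:D}(a), $\D(\Gamma_t+\Gamma_*)\le8\N(\varrho_t)+8\N_*$. Apply Lemma \ref{lem:D}(b) at time $t_n$ and pass to the limit.
\end{proof}

It is enough to consider spectral projections. A function with $|u|\le1$ can be written as $u_1-u_2+iu_3-iu_4$ with $0\le u_j\le1$. On the finite spectrum of $h$, each $u_j$ is a convex combination of indicator functions. So, for any norm,
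\begin{equation}\label{eq:proj}
\sup_{|u|\le1}\|\chi u(h)\one_I(h)\bar\chi\|\le4\max_{I'\subset I}\|\chi\one_{I'}(h)\bar\chi\| .
\end{equation}

\subsection{The lower bound in Theorem \ref{thm:main}}
Relabel the axes so that $\Lambda$ has at least two layers in the direction of the first unit vector $e_1$. We use the following four tilings.
\begin{itemize}
\item $\T_0=\{\Lambda\}$.
\item $\T_1$ consists of all single sites.
\item For $j=2,3$, the tiling $\T_j$ consists of the pairs $\{x,x+e_1\}\subset\Lambda_0$ with $x_1\equiv j\pmod2$, together with all remaining single sites.
\end{itemize}
Let $A_j\subset\Lambda_0$ be the union of the pairs in $\T_j$. Every site has a neighbor in $\Lambda$ in one of the directions $\pm e_1$, so
\begin{equation}\label{eq:cover}
\Lambda_0\setminus(A_2\cup A_3)\subset\partial\Lambda_0 .
\end{equation}
Let $N=\max_{0\le j\le3}\sup_t\N(\varrho_t^{\T_j})$. Then $\N_*\le N$, and $|\partial\Lambda_0|\le CN$ by Theorem \ref{thm:area}(a). We write $X\approx X'$ if $\|X-X'\|_1\le CN$.

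\smallskip
\noindent\emph{Step 1: the matrices of the tilings.}
For $j=1,2,3$, let $g_j$ be the matrix $g_0$ of the tiling $\T_j$, and let $r_j=(g+g_j)^{-1}$. We have $g_j^2\ge2d-1\ge1$, so $\|r_j\|\le1$. Also $[P,g_j]=0$, since no tile crosses the cut. Lemma \ref{lem:D}(b), applied to $\Gamma_*$, gives $[P,g]\approx0$. Hence
\[
[P,r_j]=-r_j[P,g]r_j\approx0 .
\]

For $j=2,3$, the matrix $\zeta_j=g_j-g_1$ is a direct sum of $2\times2$ blocks on the pairs of $\T_j$, and it vanishes outside $A_j$. We claim that each block has an inverse of norm at most $4\gamma$.

On a given pair, $g_1^2=\diag(a_1,a_2)$ with $a_i\ge2$, and $g_j^2$ has the same diagonal and off-diagonal entries $-1$. The off-diagonal entries of $g_j$ on the pair therefore equal $-b$, where $1/b$ is the trace of $g_j$ on the pair. Thus $(2\gamma)^{-1}\le b\le\frac12$. The diagonal entries of $\zeta_j$ are $\sqrt{a_i-b^2}-\sqrt{a_i}$, and their modulus is at most $b^2\le b/2$. So the inverse has norm at most $2/b\le4\gamma$.

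\smallskip
\noindent\emph{Step 2: subtracting two quenches.}
Let $\Pi=\one_I(h)$ with $I\subset(\lambda_0,\infty)$. For the tilings $\T_1,\T_2,\T_3$ we have $\|\Xi^{(2)}\|\le\lambda_0^{-1/2}+3$. Lemma \ref{lem:quarter} then gives
\[
[P,\ g^{-1}\Pi-\Pi r_j-r_j\Pi]\approx0,\qquad j=1,2,3 .
\]
Fix $j\in\{2,3\}$ and put $X=r_1-r_j=r_j\zeta_jr_1$. Subtracting the relations for $1$ and $j$ removes the term $g^{-1}\Pi$ and leaves
\begin{equation}\label{eq:anti}
\chi(\Pi X+X\Pi)\bar\chi\approx0 .
\end{equation}
Since $\zeta_j=\zeta_j\chi$, we have $X\bar\chi=r_j\zeta_j(\chi r_1\bar\chi)\approx0$. As $X$ is symmetric, also $\bar\chi X\approx0$. The first of these relations turns \eqref{eq:anti} into $\chi X\Pi\bar\chi\approx0$, and the second then gives
\[
r_j\zeta_jr_1\Pi\bar\chi=X\Pi\bar\chi\approx0 .
\]

\smallskip
\noindent\emph{Step 3: removing the factors.}
Multiply on the left by $g+g_j$, and then by the inverse of $\zeta_j$ on $A_j$. This gives $\one_{A_j}r_1\Pi\bar\chi\approx0$ for $j=2,3$.

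By \eqref{eq:cover}, the remaining rows of $\chi r_1\Pi\bar\chi$ form an operator of rank at most $|\partial\Lambda_0|$ and norm at most one. Hence $\chi r_1\Pi\bar\chi\approx0$. Finally, $\chi r_1\approx r_1\chi$, and multiplication by $g+g_1$ yields
\[
\|\chi\Pi\bar\chi\|_1\le CN .
\]

Almost surely this holds for all $I\subset(\lambda_0,\infty)$. We apply \eqref{eq:proj} above $\lambda_0$, and \eqref{eq:low} without the factor $g^{-1}$ below $\lambda_0$. The result is
\[
\E(\Q)\le C\,\E(N)+C|\partial\Lambda_0|\le C\,\E(N).
\]
This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{A volume law}
We prove Theorem \ref{thm:volume}. Let $\Q_2=\sup_{|u|\le1}\|\chi u(h)\bar\chi\|_2^2$. For every $t$,
\[
\Q\ge\Q_2\ge|\Lambda_0|-\|\chi e^{-ith_\Lambda}\chi\|_2^2 .
\]
For either boundary condition, $e^{-ith_\Lambda}$ converges strongly to $e^{-ith_{\Z^d}}$. By Wiener's theorem, the time average of $\|\chi e^{-ith_{\Z^d}}\chi\|_2^2$ equals
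\[
\sum_{x,y\in\Lambda_0}\sum_\lambda|\langle\delta_y,\one_{\{\lambda\}}(h_{\Z^d})\delta_x\rangle|^2\le\sum_{x\in\Lambda_0}\big(1-\|\Pi_{\rm c}\delta_x\|^2\big).
\]
Thus $\liminf_\Lambda\Q_2\ge\sum_{x\in\Lambda_0}\|\Pi_{\rm c}\delta_x\|^2$, and Fatou's lemma gives
\begin{equation}\label{eq:wiener}
\liminf_\Lambda\E(\Q_2)\ge m_{\rm c}|\Lambda_0| .
\end{equation}
The claim for fixed boundary conditions now follows from Theorem \ref{thm:main}.

Next consider free boundary conditions and the tiling by single sites, so that $g_0=k^{1/2}$. We may assume $m_{\rm c}>0$. Let $N=\sup_t\N(\varrho_t)+\N_*$. By Lemma \ref{lem:static} and Theorem \ref{thm:area}(a),
\[
\E(N)\le C\,\E\sup_t\N(\varrho_t).
\]
Put $\zeta=g-g_0$, so that $0\le\zeta\le\gamma$. Substituting $g=\frac12(r^{-1}+\zeta)$ in the definition of $Y$ gives
\[
Y=\tfrac12(\zeta+\zeta r\zeta)\ge\tfrac12\zeta .
\]

Let $\Pi$ be any spectral projection and let $X=[P,\Pi]$. Apply Lemma \ref{lem:quarter} with $i=1$ to the projections $0$, $1$ and $\Pi$. It shows that $[P,Y]$ and $[P,\Pi Y+Y\Pi]$ have trace norm at most $CN$. By the Leibniz rule, so does $XY+YX$. As $X^T=-X$ and $\|X\|\le2$,
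\[
\|\zeta X\|_2^2\le\gamma\Tr X^T\zeta X\le2\gamma\Tr X^TYX=\gamma\Tr X^T(XY+YX)\le CN .
\]
The graph Laplacian of $\Lambda$ is $h-k=g\zeta+\zeta g_0$, and $\|X\|_2^2\le8|\Lambda_0|$. Summing over the edges $\{x,y\}$ of $\Lambda$, we get
\[
\mathcal E:=\sum_{\{x,y\}}\|X^T(\delta_x-\delta_y)\|^2=\Tr X^T(h-k)X\le2\gamma\|X\|_2\|\zeta X\|_2\le C(|\Lambda_0|N)^{1/2}.
\]

Let $\ell=\lceil64/m_{\rm c}\rceil$. For $x\in\Lambda_0$ put $f_x=\ell^{-1}\sum_{j=0}^{\ell-1}\delta_{x+je_1}$, which is supported in $\Lambda$ once $\Lambda$ is large. Then $\|X^Tf_x\|^2\le4/\ell$. Telescoping along the segments gives $\sum_{x\in\Lambda_0}\|X^T(\delta_x-f_x)\|^2\le\ell^2\mathcal E$. Hence
\[
4\|\chi\Pi\bar\chi\|_2^2=\sum_{x\in\Lambda_0}\|X^T\delta_x\|^2\le8|\Lambda_0|/\ell+2\ell^2\mathcal E .
\]
By \eqref{eq:proj} and Jensen's inequality,
\[
\E(\Q_2)\le\tfrac12m_{\rm c}|\Lambda_0|+C\ell^2\big(|\Lambda_0|\,\E(N)\big)^{1/2}.
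\]
Comparison with \eqref{eq:wiener} gives $\liminf_\Lambda\E(N)\ge c\,m_{\rm c}^6|\Lambda_0|$. \qed

\appendix
\section{Localization at the Band Edge}

Lemma \ref{lem:edge} is the usual Lifshitz tail localization; see \cite{ASFH,AW,Stolz} and, for oscillator systems, \cite[Appendix A]{NSS12}. We include the standard argument to make clear that the constants do not depend on the box.

For finite $X\subset\Z^d$ and fixed boundary conditions, let $G_X(x,y)=\langle\delta_x,(h_X-\lambda)^{-1}\delta_y\rangle$. We set it equal to zero unless $x,y\in X$. We use two published facts.
\begin{itemize}
\item[(F1)] For $0<s<1$, the average of $|G_X(x,y)|^s$ over $k_x$ and $k_y$ is bounded by a constant that depends only on $s,k_{\max},\|\nu\|_\infty$; see \cite[Lemma 4.1]{Stolz} or \cite{ASFH}.
\item[(F2)] Let $0<s<1$ and let $I$ be a bounded interval. Suppose that $\E|G_\Lambda(x,y)|^s$ decays exponentially in $|x-y|$, uniformly in $\Lambda$ and $\lambda\in I$. Then $\E\,Q(x,y;I)$ decays exponentially, uniformly in $\Lambda$; see \cite{Aizenman}, \cite[Chapter 7]{AW} or \cite[Section 6]{Stolz}.
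\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:edge}]
Let $\kappa=(2\|\nu\|_\infty)^{-1}$, so that $k_x\ge\kappa$ with probability at least $\frac12$. For a large integer $\ell$, put
\[
R=\ell^3,\qquad \lambda_0=\big(4\ell(\ell+\kappa^{-1})\big)^{-1},
\]
and let $\lambda\in[0,\lambda_0]$. Let $B$ and $B^+$ be the balls around $x$ of radii $R$ and $R+1$.

With probability at least $1-|B|2^{-\ell}$, every segment $\{z+je_1:0\le j<\ell\}$ with $z\in B$ contains a site where $k\ge\kappa$. On this event, let $f$ be supported in $X\cap B$. Then $|f(z)|^2$ is at most $2(\ell+\kappa^{-1})$ times the part of $\langle f,h_{X\cap B}f\rangle$ that comes from the sites and edges of the segment starting at $z$. Summing over $z$ gives $h_{X\cap B}\ge2\lambda_0$. Expanding the resolvent in powers of $\gamma^2-h_{X\cap B}$, we find
\[
|G_{X\cap B}(x,v)|\le\lambda_0^{-1}e^{-\lambda_0R/\gamma^2}\qquad\text{if }|v-x|=R .
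\]
On the complementary event we use H\"older's inequality and (F1) with $s=3/4$. Altogether,
\[
\E|G_{X\cap B}(x,v)|^{1/2}\le Ce^{-c\ell}.
\]

For $|x-y|\ge R+2$, two applications of the resolvent identity give
\[
G_X(x,y)=\sum G_{X\cap B}(x,v)\,G_X(v',w)\,G_{X\setminus B^+}(w',y).
\]
The sum runs over the edges $(v,v')$ leaving $B$ and the edges $(w,w')$ leaving $B^+$. The last factor does not depend on the $k_z$ with $z\in B^+$. We average first over these variables, using the Cauchy--Schwarz inequality and (F1) for the middle factor. This gives
\[
\E|G_X(x,y)|^{1/4}\le CR^{2d}e^{-c\ell}\max_{|w'-x|=R+2}\E|G_{X\setminus B^+}(w',y)|^{1/4}.
\]
Fix $\ell$ so large that the prefactor is at most $\frac12$. Iteration and (F1) give
\[
\E|G_X(x,y)|^{1/4}\le C\,2^{-|x-y|/(R+2)}
\]
for all finite $X$. Now apply (F2).
\end{proof}

\end{document}
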